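# Syntactic complexity beyond the suffix-free bound: stability, factor-free and suffix-convex languages

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $L$ be a regular language with $n$ left quotients. Its *syntactic complexity* $\sigma(L)$ is the size of the semigroup $T$ of transformations induced by non-empty words on the states of its minimal complete DFA.

A language is *suffix-free* (*factor-free*) if none of its words is a proper suffix (factor) of another. It is *suffix-convex* if $v'\in L$ and $uvv'\in L$ imply $vv'\in L$. Suffix-free languages, left ideals and suffix-closed languages are suffix-convex. All other suffix-convex languages are called *proper*.

The minimal DFA of a suffix-free language has an empty state $\bot$, and no non-empty word leads to its initial state $0$ [1, Lemma 1]. Let $M$ be the set of remaining states. Distinct $p,q\in M$ *collide* if $\{0t,rt\}=\{p,q\}$ for some $t\in T$ and $r\in M$. The colliding pairs form the *collision graph* on $M$.

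The best previous results that I know of are the following.

* **Suffix-free.** Brzozowski and Szykuła [1] proved the tight bound $\sigma(L)\le (n-1)^{n-2}+n-2$ for $n\ge6$. The extremal semigroup is unique, and $T$ is contained in it exactly when no pair collides. When some pair collides, they show only that the inequality is strict.
* **Factor-free.** Brzozowski, Li and Ye [2] constructed languages with $\sigma(L)=(n-1)^{n-3}+(n-3)2^{n-3}+1$ and conjectured that this is the maximum. The best general upper bound was the bifix-free bound $(n-1)^{n-3}+(n-2)^{n-3}+(n-3)2^{n-3}$ for $n\ge 6$, due to Szykuła and Wittnebel [3].
* **Suffix-convex.** The maximum for left ideals and for suffix-closed languages is $n^{n-1}+n-1$ (Brzozowski, Szykuła and Ye [4]). Sinnamon [5] constructed proper languages of syntactic complexity
$$S(n)=n(n-1)^{n-2}+(n-1)^2$$
and conjectured that this is the maximum for proper languages for all $n\ge3$. The maximum over all suffix-convex languages was left open.

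The bound of [1] is attained, so it cannot simply be lowered. We strengthen it by showing that one collision already costs a factor of about $n/2$, and we determine the exact loss.

**Theorem 1.** *Let $L$ be suffix-free with $n\ge4$ quotients.*

*(a) If its collision graph has vertex cover number $\tau$, then*
$$\sigma(L)\le(2\tau+2)^{\tau+1}(n-1)^{n-2-\tau}.$$
*For each $0\le\tau\le n-3$, some such language has $\sigma(L)\ge(n-1)^{n-2-\tau}$.*

*(b) If $n\ge56$ and some pair collides, then*
$$\sigma(L)\le(2n-1)(n-1)^{n-4}+3\cdot2^{n-3}+n-4.$$
*This bound is attained by exactly one transition semigroup, up to renaming states.*

We also prove the remaining conjectured bound of [2], and solve the problem for the whole suffix-convex class.

**Theorem 2.** *For every $n\ge4$, the maximum syntactic complexity of a factor-free language with $n$ quotients is $(n-1)^{n-3}+(n-3)2^{n-3}+1$. The extremal semigroup is unique up to renaming states.*

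**Theorem 3.** *For every $n\ge3$, the maximum syntactic complexity of a suffix-convex language with $n$ quotients is $n^{n-1}+n-1$. For $n\ge4$, only left ideals and suffix-closed languages attain it.*

**Theorem 4.** *Sinnamon's conjecture is false for $n=4,5,6$ and true for all $n\ge250$.*

The thresholds 56 and 250 are not optimized. In particular, I do not decide Sinnamon's conjecture for $7\le n<250$.

**Notation.** The state set is $Q$, the initial state is $0$, and $K_q$ is the language accepted from $q$. Maps act on the right. Taking quotients gives, for $t\in T$,
$$K_x\cap K_y\subseteq K_z\ \Longrightarrow\ K_{xt}\cap K_{yt}\subseteq K_{zt}.\tag{1}$$
We often use the fact that a log-convex function on an interval is largest at an endpoint.

## 2. Suffix-free languages: proof of Theorem 1

Put $N=n-1$, so that $|M|=N-1$. For a graph $G$ on $M$, let $\hat G$ be $G$ with the vertex $0$ added and joined to all of $M$.

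Let $T(G)$ be the set of maps $t:M\cup\{0\}\to M\cup\{\bot\}$ such that, for every edge $xy$ of $\hat G$, either $\bot\in\{xt,yt\}$ or $xt,yt$ are adjacent in $G$. With $\bot t=\bot$, this is a semigroup. A similar correspondence between graphs and semigroups is used in synchronization theory [6].

**Lemma 5.** *If $L$ is suffix-free with collision graph $G$, then $T\subseteq T(G)$. Conversely, every graph $G$ on $M$ is the collision graph of a suffix-free language with $n$ quotients and semigroup $T(G)$.*

*Proof.* Each edge of $\hat G$ has the form $\{0v,0uv\}$ with $0u\in M$. A non-empty word $v'$ sends it to $\{0vv',0uvv'\}$. If neither state is $\bot$, the two are distinct by suffix-freeness, so they collide.

Conversely, take one letter for each element of $T(G)$ and one final state in $M$. Any map that sends one state of $M\cup\{0\}$ into $M$ and all others to $\bot$ is a letter, so the DFA is minimal. No element of $T(G)$ sends $0$ and a state of $M$ both to the final state, so the language is suffix-free. Every colliding pair is an edge of $G$. Every edge $pq$ collides, by the map sending $0\mapsto p$, $q\mapsto q$ and everything else to $\bot$. ∎

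Let $P=|T(G)|/N^N$. This is the probability that a uniformly random map $t:M\cup\{0\}\to M\cup\{\bot\}$ lies in $T(G)$. Put $s=\tau+1\le N-1$ and $\theta=s/N$.

**Lemma 6.** $P\le\theta^s(2-\theta)^{s-1}+(1-\theta)\theta^{N-1}\le\big(\theta(2-\theta)\big)^s.$

*Proof.* Let $I$ be a maximum independent set of $G$ and let $U=M\setminus I$. Then $|I|=N-s$ and $|U|=\tau$. Each vertex of $\hat G$ belongs to $J=It^{-1}$ independently with probability $1-\theta$. If $t\in T(G)$, then $J$ is independent in $\hat G$.

The only independent set containing $0$ is $\{0\}$, and $J=\{0\}$ has probability $(1-\theta)\theta^{N-1}$.

An independent set $A\subseteq U$ has at least $|A|$ neighbours in $I$, since otherwise exchanging them for $A$ would enlarge $I$. If $J$ is independent and $J\cap U=A$, these neighbours lie outside $J$. Hence the probability that $J$ is independent, $0\notin J$ and $J\cap U=A$ is at most
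$$\theta\cdot(1-\theta)^{|A|}\theta^{\tau-|A|}\cdot\theta^{|A|}=\theta^s(1-\theta)^{|A|}.$$
Summing over $A\subseteq U$ gives the first inequality. The second follows from $\theta^{N-1}\le\theta^s(2-\theta)^{s-1}$. ∎

**Proof of (a).** Lemma 6 gives $|T(G)|\le(2s)^sN^{N-s}$. For the lower bound, $T(G)$ contains all $N^{N-s}$ maps that send $U\cup\{0\}$ to $\bot$. Now apply Lemma 5. ∎

**Proof of (b).** Here $N\ge55$. Suppose first that $G$ has a single edge $ab$.

* If $0t=\bot$, the pair $(a,b)$ has $2N+1$ possible images, and the other $N-3$ states are unrestricted.
* Each of $0t=a$ and $0t=b$ allows $3\cdot2^{N-3}$ maps.
* Each of the other $N-3$ values of $0t$ allows one map.

Thus $|T(G)|=(2N+1)N^{N-3}+3\cdot2^{N-2}+N-3$. This is the stated bound, and it exceeds $2N^{N-2}$. By Lemma 5, it remains to prove $P<2/N^2$ whenever $G$ has at least two edges.

*Case $s=2$.* Then $G$ consists of isolated vertices and a star with centre $c$ and $k$ leaves, where $2\le k\le N-2$. Every vertex of $M\setminus\{c\}$ has degree at most one, which gives the following bounds.

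| Condition | Upper bound on the number of maps |
|---|---|
| $0t=ct=\bot$ | $N^{N-2}$ |
| $0t=\bot,\ ct=c$ | $(k+1)^kN^{N-2-k}$ |
| $0t=c,\ ct=\bot$ | $(k+1)^{N-2}$ |
| $0t\in\{\bot,c\},\ ct\in M\setminus\{c\}$ | $2N\cdot2^kN^{N-2-k}$ |
| $0t\in M\setminus\{c\}$ | $N2^{N-1}$ |

Divide each entry by $N^{N-2}$. By log-convexity in $k$, the second and third are each at most
$$((k+1)/N)^k\le\max\{9/N^2,(1-1/N)^{N-2}\}<0.39.$$
The fourth is at most $8/N<0.15$, and the fifth is less than $0.01$. The total is less than 2.

*Case $s=3$.* Lemma 6 gives $P\le108/N^3+(3/N)^{N-1}<109/N^3<2/N^2$.

In the last two cases we use
$$\max\{(8/N)^4,\ (3/4)^{N/2},\ (55/64)^{N-1}\}<2/N^2.\tag{2}$$
Indeed, after multiplication by $N^2$, each term on the left is below $1.4$ at $N=55$ and decreases from there.

*Case $4\le s\le N/2$.* The function $\theta\ln(\theta(2-\theta))$ has second derivative $1/\theta-1/(2-\theta)-2/(2-\theta)^2$, which is positive on $(0,1/2]$. So Lemma 6 gives $P\le\max\{(8/N)^4,(3/4)^{N/2}\}$, and (2) applies.

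*Case $s>N/2$.* The graph $\hat G$ has vertex cover number $s$, so it has a matching with more than $N/4$ edges. Let $E$ be the number of edges of $\hat G$. A given edge satisfies the condition defining $T(G)$ with probability $\rho=(2E+1)/N^2$. If $\rho\le9/16$, the matching gives $P\le(3/4)^{N/2}$.

Suppose $\rho>9/16$. Then at least $9/16$ of all pairs of distinct vertices of $\hat G$ are edges. If $t\in T(G)$, every fibre $F_x=xt^{-1}$ with $x\in M$ is an independent set. For a random $t$,
$$\Pr(|F_x|\ge2)=1-(1-1/N)^N-(1-1/N)^{N-1}\ge1-e^{-1}-e^{-54/55}>1/4.$$
Conditional on $|F_x|\ge2$, a random pair from $F_x$ is a uniformly random pair of vertices. So $F_x$ is an independent set with probability at most $1-\frac14\cdot\frac9{16}=\frac{55}{64}$.

These upper bounds may be multiplied, by the usual negative dependence of balls in bins. To see this, note that "$F_x$ is an independent set" is a decreasing event in $F_x$. The conditional probability, given $F_x$, that any specified other fibres are all independent sets is increasing in $F_x$. Harris's inequality [7] says that an increasing and a decreasing function are non-positively correlated under a product measure. Induction on the number of fibres gives $P\le(55/64)^{N-1}$, and (2) finishes the proof. ∎

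Some threshold is necessary in (b). For $n=8$, the complete graph gives $\sum_j\binom7j\binom6jj!=37633$ maps, while a single edge gives $36115$.

## 3. Factor-free languages: proof of Theorem 2

A factor-free language is suffix-free and prefix-free. So, besides $0$ and $\bot$, its minimal DFA has a unique final state $f$, and $ft=\bot$ for all $t\in T$. In this section $M=Q\setminus\{0,f,\bot\}$.

For $x,y\in M$, call $(x,y)$ an *arc*, and $y$ an *out-neighbour* of $x$, if $x=0v$ and $y=0uv$ for some words $u,v$ with $u$ non-empty. By suffix-freeness, no pair $(x,x)$ is an arc.

Call a map $s:M\to M\cup\{f,\bot\}$ *admissible* if every arc $(x,y)$ satisfies both of these conditions:

* if $xs,ys\in M$, then $(xs,ys)$ is an arc;
* if $xs=f$, then $ys=\bot$.

For $t\in T$, the restriction $t|_M$ is admissible. The first condition follows from the definition of arcs, and the second from factor-freeness. Moreover, if $0t=p\in M$, then every state of $Mt\cap M$ is an out-neighbour of $p$. In particular, $p\notin Mt$.

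Split $T$ into four parts:

1. maps with $0t=\bot$;
2. maps with $0t=f$, which must send all of $M$ to $\bot$;
3. maps with $0t\in M$ and $Mt\subseteq\{f,\bot\}$;
4. maps with $0t\in M$ and $Mt\cap M\neq\emptyset$.

Parts 2 and 3 together have at most $1+(n-3)2^{n-3}$ elements. Restriction to $M$ injects part 1 into the admissible maps. We shall inject part 4 into the inadmissible maps. Then parts 1 and 4 together have at most $(n-1)^{n-3}$ elements, which proves the bound.

Let $t$ be in part 4, and put $p_i=0t^i$ and $p=p_1$. If $i<j$ and $p_i,p_j\in M$, then $(p_i,p_j)$ is an arc. Hence there is a path of distinct states $p_1,\dots,p_k\in M$ with $p_kt\in\{f,\bot\}$. We distinguish three types.

* **A:** $k\ge2$ and $p_kt=\bot$.
* **B:** either $k\ge2$ and $p_kt=f$, or $k=1$ and some out-neighbour $y$ of $p$ has $yt\in M$. In the second case admissibility forces $pt=\bot$.
* **C:** $k=1$ and $t$ sends every out-neighbour of $p$ into $\{f,\bot\}$.

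**Types A and B.** We reverse the path, an idea from [1]. Let $s$ agree with $t$ off the path, and set $p_{i+1}s=p_i$ for $1\le i<k$. Set $ps=p$ in type A and $ps=f$ in type B.

The map $s$, the type and the state $p$ together determine $t$. First, since $p\notin Mt$, a state $y\ne p$ with $ys=p$ exists exactly when $k\ge2$, and it is then $p_2$. Next, let $2\le i\le k$. An out-neighbour $y$ of $p_{i-1}$ with $ys=p_i$ must lie on the path, since otherwise $yt=p_i=p_{i-1}t$, contradicting admissibility. So such a $y$ exists exactly when $i<k$, and it is then $p_{i+1}$. This recovers the path. The type and $k$ then determine $p_kt$.

To recover the type and $p$, call $x$ an *A-mark* if some arc $(x,y)$ has $xs=ys=x$. Call $x$ a *B-mark* if some arc $(x,y)$ has $xs=f$ and $ys\in M$. Either kind of mark makes $s$ inadmissible. The state $p$ is an A-mark in type A and a B-mark in type B; when $k\ge2$, take $y=p_2$.

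In either type, an A-mark $x\ne p$ would lie off the path, as would the corresponding $y$. Then $xt=yt=x$, which is impossible. So type A has the unique A-mark $p$, and type B has no A-mark.

In type B, a B-mark $x\ne p$ would lie off the path, giving $xt=f$ and $yt=\bot$. As $ys\ne yt$, the state $y$ is on the path, so $y=p_k$ and $k=1$. But then $ys=f$, a contradiction. So $p$ is the unique B-mark.

Thus $t\mapsto s$ is injective on types A and B together.

**Type C.** Choose $r\in M$ with $q=rt\in M$. Then $(p,q)$ is an arc, $(p,r)$ is not, and $p,q,r$ are distinct. Admissibility leaves three possibilities for $(pt,qt)$. Let $s$ agree with $t$ outside $\{p,q,r\}$, and define it on these states by the table.

| $(pt,qt)$ | $(ps,qs,rs)$ | Cycles of $s$ in $M$ |
|---|---|---|
| $(\bot,\bot)$ | $(p,r,p)$ | $(p)$ |
| $(\bot,f)$ | $(p,r,q)$ | $(p)$ and $(q\ r)$ |
| $(f,\bot)$ | $(r,r,p)$ | $(p\ r)$ |

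A state outside $\{p,q,r\}$ is sent to $f$, to $\bot$, or to an out-neighbour of $p$. It is therefore never sent to $p$ or $r$. Out-neighbours of $p$ other than $q$ are sent out of $M$. So the last column lists all cycles, and it identifies the row.

We recover $p,q,r$, and hence $t$, as follows.

* In row 1, $p$ is the fixed point, $r$ is its other preimage, and $q$ is the preimage of $r$.
* In row 2, $p$ is the fixed point. Of the two states on the 2-cycle, only $q$ is an out-neighbour of $p$.
* In row 3, $r$ is the only state on the cycle with two preimages, and $q$ is its preimage off the cycle.

In every row, $s$ sends the arc $(p,q)$ to a non-arc in $M$, so $s$ is inadmissible. It has no A-mark, since $(p,r)$ is not an arc. So it does not arise from type A.

A map arising from type B eventually sends every path state to $f$. It therefore agrees with an admissible map on all states whose forward orbits stay in $M$. In type C the forward orbits of $p$ and $q$ stay in $M$, so $s$ does not arise from type B either. This completes the injection.

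The bound is attained [2]. If equality holds, part 3 contains a map with $Mt=\{f\}$. Then there are no arcs, and part 4 is empty. So $T$ consists of all maps of forms 1–3, which proves uniqueness. ∎

## 4. Two lemmas on posets

Call a poset with a greatest element *flat* if its other elements are pairwise incomparable. The first lemma is the order-theoretic form of the left-ideal bound of [4]. We include a short proof.

**Lemma 7.** *A poset on $k$ points with a greatest element has at most $k^{k-1}+k-1$ monotone self-maps, with equality only if it is flat. By duality, the same bound holds for a poset with a least element.*

*Proof.* In a flat poset, the monotone maps are those that fix the top and the constant maps. There are $k^{k-1}+k-1$ of them.

Otherwise $k\ge3$, and there are elements $a<b$ below the top. Suppose the top is sent to the $j$-th element of a fixed linear extension. Then the image lies among the first $j$ elements, and $(a,b)$ has at most $\binom{j+1}2$ possible images. So the number of monotone maps is at most
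$$\sum_{j=1}^k\binom{j+1}2j^{k-3}=\frac12\sum_{j=1}^k\big(j^{k-1}+j^{k-2}\big).$$
This is $10<11$ for $k=3$ and $65<67$ for $k=4$. For $k\ge5$, use $\sum_{j<k}j^d\le(k-\frac12)^{d+1}/(d+1)$, which follows from convexity. The displayed expression is then at most
$$\tfrac12\Big(1+e^{-1/2}+\tfrac15\big(1+\tfrac54e^{-2/5}\big)\Big)k^{k-1}<k^{k-1}.\qquad∎$$

**Lemma 8.** *A poset on $w\ge3$ points that is not an antichain has at most $\frac43w^{w-1}$ monotone self-maps.*

*Proof.* Let $k$ be the largest size of a principal down-set or up-set. By duality, assume it is attained by the down-set $D$ of a point $v$.

If $k=2$, the poset consists of $d\ge1$ disjoint two-element chains and isolated points. It has $(w+d)^dw^{w-2d}$ monotone self-maps. For $d=1$ this is at most $\frac43w^{w-1}$. For $d\ge2$ it is at most $(\frac3{2w})^2w^w<w^{w-1}$.

Let $k\ge3$ and $j=w-k$. By Lemma 7, the monotone maps sending $v$ into $D$ have at most $k^{k-1}+k-1\le\frac{11}9k^{k-1}$ restrictions to $D$. Each of the other $j$ images of $v$ allows at most $k^{k-1}$ restrictions. So the total is at most $(j+\frac{11}9)k^{k-1}w^j$. Finally,
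$$j+\tfrac{11}9\le\tfrac43(1+j/3)^2\le\tfrac43(1+j/k)^{k-1}=\tfrac43(w/k)^{k-1}.$$
The first inequality is equivalent to $4j^2-3j+3\ge0$. The second holds because $(1+j/k)^{k-1}$ is non-decreasing in $k$. ∎

## 5. Suffix-convex languages: proof of Theorem 3

Let $L$ be suffix-convex. Inclusion of the languages $K_q$ is a partial order on $Q$, and every $t\in T$ preserves it. Following Sinnamon [5], we also use the preorder
$$x\preceq y\iff K_0\cap K_x\subseteq K_y.$$
Every state satisfies $x\preceq0$. Write $\sim$ for the associated equivalence relation.

Every $t\in T$ preserves $\preceq$. To check this, let $x=0u\preceq y$, let the word $v$ induce $t$, and let $v'\in K_0\cap K_{xt}$. Then $v',uvv'\in L$, so $vv'\in K_0\cap K_x\subseteq K_y$. Hence $v'\in K_{yt}$.

**Observation.** *If $\preceq$ is a flat partial order, then $L$ is a left ideal or is suffix-closed.*

Indeed, every word then fixes $0$ or acts as a constant. If the empty word is not in $L$, all words of $L$ act as constants, so $L$ is a left ideal. Otherwise the same argument applies to the complement of $L$, so $L$ is suffix-closed.

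Let $C=\{q:K_0\subseteq K_q\}$ be the $\sim$-class of $0$. Put $W=Q\setminus C$, $k=|C|$ and $w=|W|$. Split $T$ into
$$T'=\{t:0t\in C\}\quad\text{and}\quad T''=\{t:0t\in W\}.$$
Since $\preceq$ is preserved, maps in $T'$ send $C$ into $C$, and maps in $T''$ send all of $Q$ into $W$.

Set $c_1=1$, $c_2=\frac32$, and $c_w=\frac43$ for $w\ge3$.

**Lemma 9.** *If $w\ge1$, then $|T''|\le c_ww^{n-1}$.*

*Proof.* The states of $C\setminus\{0\}$ can be mapped in at most $w^{k-1}$ ways. So it suffices to show that there are at most $c_ww^w$ restrictions to $W\cup\{0\}$.

If $W$ is not an antichain under inclusion, there are at most $c_ww^{w-1}$ restrictions to $W$. This is Lemma 8, or a direct count when $w=2$. There are at most $w$ choices for $0t$, which gives the claim.

Now suppose $W$ is an antichain. We use a count in the spirit of Joyal's proof of Cayley's formula [8]. Let $t\in T''$ and $p_i=0t^i$. Suffix-convexity gives
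$$K_{p_i}\cap K_{p_l}\subseteq K_{p_j}\qquad(0\le i\le j\le l).\tag{3}$$
If $p_i=p_l$ with $1\le i<l$, then $K_{p_i}\subseteq K_{p_{i+1}}$, and so $p_i=p_{i+1}$. Thus the path from $0$ runs through distinct states $p_1,\dots,p_\ell\in W$ and ends in a fixed point $z=p_\ell$.

Let $R\subseteq W$ consist of $p_1,\dots,p_\ell$ and all periodic points of $t$. We claim that, for $0\le i\le\ell$,
$$\{x\in R:K_{p_i}\cap K_z\subseteq K_x\}=\{p_j:\max(i,1)\le j\le\ell\}.\tag{4}$$
The inclusion $\supseteq$ is (3). For $x$ in the left side, applying $t^{\ell-i}$ and (1) gives $K_z\subseteq K_{xt^{\ell-i}}$. Hence $xt^{\ell-i}=z$. The only periodic point that reaches $z$ is $z$ itself, so $x=p_j$ for some $j\ge i$. This proves (4).

It follows that $R$ and $z$ determine the path. The case $i=0$ of (4) gives its set of states, and the sizes of the other sets in (4) give their order. The map $t$ permutes the remaining states of $R$, of which there are at most $|R|-1$. So, for a given $R$, there are at most $|R|\cdot(|R|-1)!=|R|!$ possibilities for $t$ on $R\cup\{0\}$.

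Let $g(R)$ count the maps $W\setminus R\to W$ with no periodic point. The number of restrictions is at most $\sum_R|R|!\,g(R)$. This sum equals $w^w$, because it counts all self-maps of $W$ according to their sets of periodic points. ∎

**Proof of Theorem 3.** The lower bound is attained by left ideals [4]. For the upper bound there are three cases.

*Case $k=n$.* Then $L$ is a left ideal, and $0$ is least under inclusion. Lemma 7 gives the bound.

*Case $2\le k<n$.* Apply Lemma 7 to $C$ ordered by inclusion, and Lemma 9 to $T''$. This gives
$$|T|\le(k^{k-1}+k-1)n^{n-k}+c_ww^{n-1}.\tag{5}$$
For $n=3$ the right side is $10<11$. For $n\ge4$, divide by $n^{n-1}$. The first term becomes $3/n\le\frac34$ if $k=2$. If $k\ge3$, it is at most $\frac{11}9(\frac k{k+1})^{k-1}\le\frac{11}{16}$. The second term is at most $\frac32(1-2/n)^{n-1}\le\frac32e^{-2}<\frac14$. So $|T|<n^{n-1}$.

*Case $k=1$.* If $\preceq$ is a partial order, Lemma 7 gives the bound, and the Observation covers equality.

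Otherwise a largest $\sim$-class has size $b$ with $2\le b\le w=n-1$. Every map in $T'$ fixes $0$ and sends this class into a single class. Summing over the classes $X$, one of which is $\{0\}$, we get
$$\frac{|T'|}{n^{n-1}}\le\sum_X\frac{|X|^b}{n^b}\le\frac{1+(n-1)b^{b-1}}{n^b}.$$
For $n=3$, this and Lemma 9 give $|T|\le5+6=11$.

Let $n\ge4$. The last fraction decreases with $n$. For $b=2$ it is at most $\frac7{16}$. For $b\ge3$ it is at most $(1+b^b)/(b+1)^b\le\frac7{16}$. Lemma 9 gives
$$|T''|/n^{n-1}\le\tfrac43(1-1/n)^{n-1}\le\tfrac9{16}.$$
Hence $|T|\le n^{n-1}$. ∎

## 6. Proper suffix-convex languages: proof of Theorem 4

### Counterexamples

Let $Q=\{0,\dots,n-1\}$, with initial state $0$ and final state $1$. Take as letters all maps with
$$(0t,1t)\in\{(0,0),(0,1),(1,1)\},$$
together with the constant maps to $2,\dots,n-1$. These maps form a semigroup of size $3n^{n-2}+n-2$.

The DFA is minimal. The constants reach every state, and for each $q\ne0$ some letter sends $q$ to $1$ and all other states to $0$.

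Its language $L$ is suffix-convex. Suppose $v',uvv'\in L$. If $v$ acts as a constant, then $0vv'=0uvv'=1$. Otherwise $0v\in\{0,1\}$. Since $0v'=1$ forces $1v'=1$, we again have $0vv'=1$.

The language is proper. It is not suffix-closed, because it omits the empty word. It is not suffix-free, because the identity is a letter. Let $a$ be the letter that moves only $0$, sending it to $1$, and let $c$ be the constant to $2$. Then $a\in L$ and $ca\notin L$, so $L$ is not a left ideal.

For $n=4,5,6$ we obtain $\sigma(L)=50,\ 378,\ 3892$, whereas $S(n)=45,\ 336,\ 3775$.

### The upper bound for $n\ge250$

Let $L$ be proper, and keep the notation of Section 5. Since $L$ is not a left ideal, $k<n$. If $k=n-1$, the right side of (5) is exactly $S(n)$. So assume $k\le n-2$.

Let $P=|T|/n^n$ be the probability that a uniformly random map $t:Q\to Q$ lies in $T$. It suffices to prove
$$P\le\tfrac1n(1-1/n)^{n-2}.\tag{6}$$
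The right side exceeds $1/(3n)$. Let $B$ be a largest $\sim$-class, and put $b=|B|$.

**Case $b\le2$.** Join distinct states that are comparable under $\preceq$, and let $\nu$ be the size of a maximum matching in this graph. By the Observation, two distinct non-zero states are comparable. Since $0$ is comparable with every state, $\nu\ge2$.

Let $\rho$ be the proportion of ordered pairs $(x,y)$ with $x\preceq y$. The matching gives $P\le\rho^\nu$. At most $2n$ ordered pairs are equivalent, and the $2\nu$ matched vertices cover all edges. Therefore
$$\rho\le\min\{(2\nu+2)/n,\ 1/2+1/n\}.$$
For $\nu\le n/4-1$, log-convexity gives $P\le\max\{36/n^2,2^{1-n/4}\}$. For larger $\nu$ we have $P\le0.51^{n/4-1}$. Both bounds are below $1/(3n)$.

**Case $3\le b\le n/2$.** The set $B$ must be mapped into a single class. By log-convexity,
$$P\le(b/n)^{b-1}\le\max\{9/n^2,2^{1-n/2}\}<1/(3n).$$

**Case $b>n/2$.** For a state $p$, write $x\sim_py$ if $K_p\cap K_x=K_p\cap K_y$. Thus $\sim_0$ is $\sim$. By (1), $x\sim_py$ implies $xt\sim_{pt}yt$ for every $t\in T$.

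Call $p$ *heavy* if $\sim_p$ has a class $X_p$ of size greater than $n/2$. Let $H$ be the set of heavy states and put $h=|H|$. Note that $0\in H$.

Suppose $p$ is heavy, and condition on a value of $pt$ that is not heavy. The probability that $X_p\setminus\{p\}$ is mapped into one $\sim_{pt}$-class is at most $2^{2-n/2}$. Hence
$$\Pr(t\in T\text{ and }Ht\not\subseteq H)\le\delta:=4n\,2^{-n/2}.$$

*Subcase $2\le h\le n/2$.* By log-convexity, $P\le(h/n)^h+\delta\le4/n^2+\delta<1/(3n)$.

*Subcase $h>n/2$.* Choose $H'\subseteq H$ of size $\lfloor n/4\rfloor$. For $p\in H'$ put $Y_p=X_p\setminus H'$, so that $|Y_p|>n/4$. Reveal $t$ outside $H'$ first. For each $p\in H'$,
$$\Pr(|Y_pt|\le n/8)\le\binom n{\lfloor n/8\rfloor}8^{-n/4}\le(e/8)^{n/8}.$$
If $t\in T$ and $pt\in Y_pt$, then every $y\in Y_pt$ satisfies $y\sim_{pt}pt$, that is, $K_{pt}\subseteq K_y$. So $pt$ must be the least element of $Y_pt$ under inclusion. Thus at most one element of $Y_pt$ is a possible value of $pt$.

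When $|Y_pt|>n/8$, this leaves at most $7n/8+1$ possible values for $pt$. The values on $H'$ are chosen independently, so
$$P\le n(e/8)^{n/8}+0.879^{\,n/4-1}.$$
After multiplication by $n$, the right side is below $0.1$ at $n=250$ and decreases from there. Hence $P<1/(3n)$.

*Subcase $h=1$.* Here $Ht\subseteq H$ means $0t=0$. If $0\in B$, then $b=k\le n-2$, and every map in $T$ fixing $0$ sends $B$ into $B$. By log-convexity,
$$P\le\tfrac1n(b/n)^{b-1}+\delta\le\tfrac1n(1-2/n)^{n-3}+\delta<1/(3n).$$
If $0\notin B$, we use the fact that $B$ is mapped either into $B$ or into its complement. This gives
$$P\le\tfrac1n\big((b/n)^b+2^{-n/2}\big)+\delta\le\tfrac1n(1-1/n)^{n-1}+2\delta.$$
The right side of (6) exceeds $\frac1n(1-1/n)^{n-1}$ by more than $1/(3n^2)$, which is greater than $2\delta$.

So (6) holds in every case, and $\sigma(L)\le S(n)$. Sinnamon's languages [5] attain this bound. ∎
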